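# Vertex Operators between Irreducible Highest Weight Modules of Quantum Affine Superalgebra $U_q[\widehat{gl(M|N)}]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $q$-vertex operators of $U_q[\widehat{gl(M|N)}]$ associated with the vector representation and its dual are classified, between arbitrary irreducible highest weight modules, by a signature rule. The rule holds for all $M$ and $N$, including $M=N$, at every level that is neither critical nor resonant, and it remains sufficient at the resonant levels. At the non-resonant levels the two-point functions are obtained in closed form.

## I. Introduction

The representation-theoretic method for lattice models [1, 2] needs intertwiners
$$L(\lambda)\longrightarrow L(\mu)\otimes V_z$$
between *irreducible* highest weight modules. They are easy to produce when the modules are generic [3]. The difficulty is to decide when they survive on the irreducible quotients.

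For quantum affine Lie algebras this was settled for integrable modules by Date, Jimbo and Okado [4] (see also [5]). Non-integrable modules of $U_q[\widehat{sl(2)}]$ were treated by Awata and Yamada [6]. Both arguments use explicit generators of the maximal submodule of the Verma module. Such generators are not available in general.

For superalgebras the main tool has been bosonization. Level one was treated by Kimura, Shiraishi and Uchiyama [7] for $M\ne N$ and by Zhang [8] for $M=N$; see [9] for other levels. These constructions give operators on Fock spaces, which may be reducible. The last proposition of [8] identifies them with vertex operators between highest weight modules only under the assumption that the latter exist.

Here we solve the existence problem for the vector representation and its dual, with no restriction on the highest weights. We attach to each weight finite words in the letters $+$ and $-$. A vertex operator exists exactly when $\lambda$ arises from $\mu$ by changing the last unpaired $+$ of such a word into $-$ (Theorem 2). As far as we know, this is new also for $N=0$, $M\geq 3$.

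For real $q>0$ and real level $k$, the excluded levels are the critical one, $k+M-N=0$, and the resonant ones, $k+M-N=\pm1,\pm\frac12,\pm\frac13,\dots$. For $M=N$ the classification therefore covers every integer level $k\ge2$. At resonant levels, which include the level of [8], we prove uniqueness and a sufficient condition, but not a full classification.

The rule is an affine analogue of the branching rules of Kleshchev [10], Brundan [11] and, for $GL(m|n)$, Kujawa [12]. For the undeformed algebra $\widehat{gl}(n)$ at negative level, a rule of this kind comes from categorical actions [13, 14]. Our proof uses a vertex operator depending on an auxiliary variable $u$. It is modelled on the resolvent of the matrix of generators of $gl(n)$ [15] and on the description of lowering operators by quantum minors [16].

Section II recalls the algebra and its modules. Section III treats the level-zero representation. In Section IV we construct the resolvent, and in Section V we prove the classification. Section VI deals with the dual vertex operators and the two-point functions.

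## II. Quantum Affine Superalgebra $U_q[\widehat{gl(M|N)}]$

Fix $q\in\mathbb C^\times$ with $\theta=q-q^{-1}\ne0$, and put $n=M+N$. Choose parities $[a]\in\{0,1\}$, $a\in\mathbb Z$, of period $n$, with $N$ ones in each period. The purely odd root system of [8] corresponds to alternating parities. Put
$$q_a=q\ \text{ if }[a]=0,\qquad q_a=-q^{-1}\ \text{ if }[a]=1,$$
so that $q_a-q_a^{-1}=\theta$. Congruences are modulo $n$. We set $\bar\delta_{ab}=1$ if $a\equiv b$, and $\bar\delta_{ab}=0$ otherwise.

Let $\mathbb V=\mathbb C^n[z^{\pm1}]$ have basis $v_a$, $a\in\mathbb Z$, with $zv_a=v_{a-n}$, and let $E_{ab}v_c=\bar\delta_{bc}v_{c-b+a}$. The Perk–Schultz matrix [17], expanded in $\zeta=z_1/z_2$, is
$$R=\sum_{a,b=1}^n q_a^{\delta_{ab}}E_{aa}\otimes E_{bb}+\theta\sum_{a=1}^n\sum_{b>a}E_{ab}\otimes E_{ba}=R|_{\zeta=0}+\frac{\theta\zeta}{1-\zeta}P, \tag{II.1}$$
where $P$ is the flip of $\mathbb C^n\otimes\mathbb C^n$. It satisfies $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$. Let $\bar R$ be obtained from $R$ by $q\to q^{-1}$. Then $\bar R_{12}=R_{21}$ as rational functions, and
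$$R\bar R=\sigma(\zeta),\qquad \sigma(\zeta)=1-\frac{\theta^2\zeta}{(1-\zeta)^2}. \tag{II.2}$$
A *scalar series* means a formal power series with constant term $1$. We fix an arbitrary scalar series $\varrho$, which normalizes the $R$-matrix.

**Definition.** The algebra $U$ is generated by a central invertible element $\gamma$, an element $d$, and the entries of two $\mathbb Z\times\mathbb Z$ matrices: $A$, lower triangular, and $B$, upper triangular. For $X=A,B$ the relations are
$$A_{aa}=B_{aa}^{-1},\quad A_{a+n,b+n}=\gamma A_{ab},\quad B_{a+n,b+n}=\gamma^{-1}B_{ab},\quad [d,X_{ab}]=(a-b)X_{ab},\tag{II.3}$$
$$RX_1X_2=X_2X_1R,\qquad \varrho(\zeta)R\,B_1A_2=A_2B_1\,\varrho(\zeta)R. \tag{II.4}$$
The coproduct is $\Delta X_{ab}=\sum_cX_{ac}\otimes X_{cb}$, with $\gamma$ group-like and $d$ primitive.

*Remark.* This is the Reshetikhin–Semenov-Tian-Shansky form [18, 19] of $U_q[\widehat{gl(M|N)}]$, whose Gauss decomposition gives the currents used in [8]. The shifts of spectral parameters by the level are absorbed in (II.3), and $d$ is the principal derivation. The Koszul signs have been removed by the usual Klein factors. This multiplies generators by signs depending only on weights, so it does not affect submodules or spaces of intertwiners.

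A *weight* $\mu$ consists of eigenvalues $\mu_a\in\mathbb C^\times$ for the $B_{aa}$ and an eigenvalue $\mu(d)$. Thus $\mu_{a+n}=\gamma^{-1}\mu_a$, where $\gamma=q^k$ at level $k$. We write weights additively and define $\varepsilon_j$ by
$$(\varepsilon_j)_a=q_a^{\bar\delta_{aj}},\qquad \varepsilon_j(d)=-j.$$
By (II.3) and (II.4), $X_{ab}$ has weight $\varepsilon_b-\varepsilon_a$.

Let $\mathcal H$ be generated by $d$, $\gamma^{\pm1}$ and the $B_{aa}^{\pm1}$. Let $\mathcal A$ and $\mathcal B$ be generated over $\mathcal H$ by the entries of $A$ and $B$ respectively. The mixed relation in (II.4) presents $U$ as a quantum double with its two Cartan parts identified. This gives the triangular decomposition $U=\mathcal B\otimes_{\mathcal H}\mathcal A$ [18, 20].

Write $\mathbb C_\mu$ for the one-dimensional $\mathcal A$- or $\mathcal B$-module of weight $\mu$. The Verma module is $M(\mu)=U\otimes_{\mathcal A}\mathbb C_\mu$. The dual Verma module $\nabla(\mu)$ is the sum of the weight spaces of $\mathrm{Hom}_{\mathcal B}(U,\mathbb C_\mu)$. Its highest vector $v_\mu$ generates the irreducible module $L(\mu)\subset\nabla(\mu)$. Let $v_\mu^*$ be the functional giving the coefficient of $v_\mu$. For every weight $\mathcal A$-module $E$, Frobenius reciprocity gives
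$$\mathrm{Hom}_{\mathcal A}(E,\nabla(\mu))\cong(E_\mu)^*,\qquad F\mapsto v_\mu^*\circ F. \tag{II.5}$$

Choose nonzero numbers $D_a$ with $D_{a+1}=q_a^{-2}D_a$; a common factor is immaterial. Put
$$\rho_a=q_a^{-1}D_a=q_aD_{a+1},\qquad x_a(\mu)=\mu_a^2D_a,\qquad y_a(\mu)=\mu_a^2D_{a+1}, \tag{II.6}$$
$$\eta=q^{2(M-N)},\qquad p=\eta\gamma^2=q^{2(k+M-N)}.$$
Then $\rho_{a+n}=\eta^{-1}\rho_a$, $x_{a+n}=p^{-1}x_a$ and $y_{a+n}=p^{-1}y_a$.

We assume throughout that the level is *non-critical*, meaning that $p$ is not a root of unity. We call it *resonant* if $q^2\in p^{\mathbb Z}$.

## III. Level-Zero Representation

Let $f^\pm$ be scalar series. Place $\mathbb V$ in slot 1 and the matrix indices of the generators in slot 2. By the Yang–Baxter equation, the formulae
$$\pi(A_2)=f^+(\zeta)\bar R_{12},\qquad \pi(B_2)=f^-(\zeta^{-1})R_{21},\qquad \pi(\gamma)=1,\qquad \pi(d)v_a=-av_a \tag{III.1}$$
make $\mathbb V$ a $U$-module in which $v_a$ has weight $\varepsilon_a$. This is the evaluation module $V_z$. The series $f^\pm$ describe its twists by one-dimensional modules, like the free constants in the evaluation modules of [8].

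Let $\mathcal N$ be a weight $U$-module of level $k$ whose $d$-grading is bounded above. In $\mathcal N\hat\otimes\mathbb V$ and $\mathbb V\hat\otimes\mathcal N$ we allow infinite sums of a fixed weight. A weight-preserving map $\Phi$ into either space is a column of components $\Phi_i$ of weight $-\varepsilon_i$. For each vector $e$, we have $\Phi_ie=0$ for $i\gg0$. The intertwining relations in the two cases are
$$\text{(I)}\quad X_2\,\pi(X_2)\,\Phi=\Phi X_2,\qquad\qquad \text{(II)}\quad \pi(X_2)X_2\,\Psi=\Psi X_2. \tag{III.2}$$
*Vertex operators of types I and II* are the $U$-maps
$$L(\lambda)\to L(\mu)\hat\otimes\mathbb V,\qquad L(\lambda)\to\mathbb V\hat\otimes L(\mu).$$

For a scalar series $h$, let $\mathbb W_h$ have a basis $\xi_i$ of weights $-\varepsilon_i$. On the column $\xi=(\xi_i)$ put $A_2\xi=h(\zeta)R_{12}\xi$. The Yang–Baxter equation shows that $\mathbb W_h$ is an $\mathcal A$-module.

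**Proposition 1.** *Let $f^+(\zeta)h(\eta\zeta)=1$, and let $E$ be a weight $\mathcal A$-module. A column $\Phi:E\to\mathcal N\hat\otimes\mathbb V$ is $\mathcal A$-linear if and only if*
$$Y:E\otimes\mathbb W_h\to\mathcal N,\qquad e\otimes\xi_i\mapsto Y_ie=\rho_i^{-1}\Phi_ie,$$
*is $\mathcal A$-linear. In particular, an $\mathcal A$-map $E\to\nabla(\mu)\hat\otimes\mathbb V$ is determined by the functionals $v_\mu^*\Phi_i$ on the spaces $E_{\mu+\varepsilon_i}$, and these can be prescribed arbitrarily.*

*Proof.* Fix $b,s\in\mathbb Z$ and put $\alpha_a=A_{ba}Y_{a+s}$ and $\beta_a=Y_{a+s}A_{ba}$. Both vanish for $a>b$. Let $\mathsf T$ be the shift $(\mathsf T\alpha)_a=\alpha_{a+n}$, and let $\boldsymbol\rho=\mathrm{diag}(\rho_{a+s})$. Define an upper triangular matrix $\mathsf U$ by
$$\mathsf U_{aa}=q_a,\qquad \mathsf U_{ac}=\theta\quad(a<c), \tag{III.3}$$
and obtain $\bar{\mathsf U}$ from it by $q\to q^{-1}$. If $s\equiv0$, the linearity conditions for $Y$ and $\Phi$ read, respectively,
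$$\alpha=h(\mathsf T)\mathsf U\beta,\qquad f^+(\mathsf T)\bar{\mathsf U}\boldsymbol\rho\,\alpha=\boldsymbol\rho\,\beta .$$
If $s\not\equiv0$, they take the same form with $\mathsf U$ and $\bar{\mathsf U}$ replaced by $1$.

Since $\boldsymbol\rho\,h(\mathsf T)=h(\eta\mathsf T)\boldsymbol\rho$, it remains to check that $\bar{\mathsf U}\boldsymbol\rho\mathsf U=\boldsymbol\rho$ for $s=0$. The diagonal entries agree. For $a<c$, the $(a,c)$ entry of the left side is
$$\theta\Big(D_{a+1}-\sum_{a<l<c}\theta\rho_l-D_c\Big),$$
which vanishes because $\theta\rho_l=D_l-D_{l+1}$. The last assertion follows from (II.5). $\Box$

**Proposition 2.** *In the same setting, $\Phi$ is $\mathcal A$-linear if and only if $\Psi=B_1\Phi$ satisfies*
$$A_2\Psi=\tilde h(\zeta)R_{12}\Psi A_2,\qquad \tilde h(\zeta)=\frac{\varrho(\zeta)\,h(p\zeta)}{(\varrho\sigma)(\gamma^2\zeta)}. \tag{III.4}$$
*This says that $\xi_i\otimes e\mapsto\Psi_ie$ is an $\mathcal A$-map $\mathbb W_{\tilde h}\otimes E\to\mathcal N$. Moreover, $\Phi\mapsto B_1\Phi$ is a bijection from type I vertex operators for $(f^+,f^-)$ to type II vertex operators for $(1/(\tilde h\sigma),f^-)$.*

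*Proof.* By (II.2), $(\varrho R)^{-1}=s(\zeta)\pi(A_2)$ with $s=1/(\varrho\sigma f^+)$. By (II.3), $B_1A_2\zeta=\gamma^2\zeta B_1A_2$. Hence (II.4) gives
$$A_2B_1=\varrho(\zeta)s(\gamma^2\zeta)\,R\,B_1A_2\,\pi(A_2)=\tilde h(\zeta)\,R\,B_1A_2\,\pi(A_2).$$
The triangular matrix $B_1$ is invertible, so the first claim follows. Equation (III.4) is relation (II) for $X=A$, with $f^+$ replaced by $1/(\tilde h\sigma)$.

For $X=B$, use $\pi(B_2)B_2B_1=B_1B_2\,\pi(B_2)$. This holds by (II.4), since $\zeta$ commutes with $B_1B_2$. $\Box$

As $p$ is not a root of unity, exactly one scalar series $h_0$ satisfies $\tilde h_0=h_0$. We call the following normalizations *standard*:
$$\text{type I: } (f^+,f^-)=\Big(\frac1{h_0(\eta\zeta)},\,h_0\Big),\qquad \text{type II: } (f^+,f^-)=\Big(\frac1{h_0\sigma},\,h_0\Big). \tag{III.5}$$
We write $\mathbb W=\mathbb W_{h_0}$.

*Remark.* Suppose that $\varrho$ satisfies the crossing condition $\varrho(\eta\zeta)=(\varrho\sigma)(\zeta)$. Then $h_0=\varrho$, and both cases of (III.5) give the usual evaluation module defined by $\varrho R$. For $M=N$ no such $\varrho$ exists, which is why we let the normalization depend on the level.

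For any weight $\nu$ there is an isomorphism of $\mathcal A$-modules
$$\mathbb C_\nu\otimes\mathbb W\to\mathbb W\otimes\mathbb C_\nu,\qquad 1\otimes\xi_i\mapsto\nu_i\,\xi_i\otimes1. \tag{III.6}$$
Indeed, $A_{ba}\xi_i$ is a multiple of $\xi_{i+b-a}$, and it vanishes unless $i\equiv a$ or $a\equiv b$. In both cases $\nu_i/\nu_{i+b-a}=\nu_a/\nu_b$.

## IV. Singular Vectors and the Resolvent

By Proposition 1, $\nabla(\mu)\hat\otimes\mathbb V$ contains a singular vector of weight $\lambda$ exactly when $\lambda=\mu+\varepsilon_j$ for some $j$. That vector is unique up to a scalar, and we normalize it as
$$w(\mu,j)=\sum_{i\le j}w_i\otimes v_i,\qquad w_j=v_\mu .$$
We must decide when the $w_i$ lie in $L(\mu)$. In this section $f^+$ is standard of type I.

The following recursion is a form of the equations of [3, 21].

**Proposition 3.** *For $\lambda=\mu+\varepsilon_j$ and $i\le j$,*
$$x_j(\mu)\,w_i=\lambda_i\rho_i\sum_{l=i}^jB_{il}w_l. \tag{IV.1}$$
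*For $i<j$, the term $l=i$ on the right equals $y_i(\lambda)w_i$.*

*Proof.* By Propositions 1 and 2 and (III.6), both
$$1\otimes\xi_i\mapsto\rho_i^{-1}w_i\qquad\text{and}\qquad 1\otimes\xi_i\mapsto\lambda_i\sum_lB_{il}w_l$$
are $\mathcal A$-maps $\mathbb C_\lambda\otimes\mathbb W\to\nabla(\mu)$. They are proportional by (II.5). Taking $i=j$ gives the ratio $\lambda_j\rho_j\mu_j=x_j(\mu)$. Finally, $B_{ii}w_i=\lambda_iq_i^{-1}w_i$. $\Box$

Now take $E=\mathbb C_\mu\otimes\mathbb V$ in Proposition 1. For each sequence $g=(g_a)_{a\in\mathbb Z}$ we get a unique $\mathcal A$-map
$$\Theta[g]:\ 1\otimes v_m\mapsto\sum_{i\le m}\Theta[g]_{im}\otimes v_i\ \in\nabla(\mu)\hat\otimes\mathbb V,\qquad \Theta[g]_{mm}=g_mv_\mu .$$
The $\mathcal A$-submodule generated by $1\otimes v_m\otimes\xi_i$ involves only vectors $1\otimes v_{m'}\otimes\xi_{i'}$ with $m'\le m$ and $i'\ge i$. Therefore
$$\Theta[g]_{im}=\sum_{a=i}^m g_a\,\Theta^a_{im}, \tag{IV.2}$$
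where $\Theta^a$ corresponds to the sequence with a single $1$ at position $a$.

The constant sequence $1$ gives the inclusion of $v_\mu\otimes\mathbb V$. The map $\Theta^j$ kills $1\otimes v_m$ for $m<j$, so it sends $1\otimes v_j$ to a singular vector. These two observations give
$$\sum_{a=i}^m\Theta^a_{im}=0\quad(i<m),\qquad\qquad \Theta^j_{ij}=w_i. \tag{IV.3}$$

Write $x_a=x_a(\mu)$ and $y_a=y_a(\mu)$. Choose nonzero $G_a\in\mathbb C(u)$ with
$$(u-x_{a+1})\,G_{a+1}=(u-y_a)\,G_a. \tag{IV.4}$$
We call $\Theta[G]$ the *resolvent*. The main result of this section is that it takes values in the irreducible submodule.

**Theorem 1.** *For every weight $\mu$ of non-critical level, all the entries $\Theta[G]_{im}$ lie in $L(\mu)\otimes\mathbb C(u)$.*

*Proof.* We work over $\mathbb C(u)$. First take a sequence $g$ with $g_a=0$ for $a\gg0$, and put $\Theta=\Theta[g]$. We construct two $\mathcal A$-maps $\mathbb C_\mu\otimes\mathbb W\otimes\mathbb V\to\nabla(\mu)$.

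The first comes from Proposition 2 and (III.6):
$$1\otimes\xi_i\otimes v_m\mapsto\mu_i\sum_lB_{il}\Theta_{lm}.$$

For the second, regard $Y_{im}=\rho_i^{-1}\Theta_{im}$ as a column, with $i$ in slot 1 and $m$ in slot 3. Let $t$ denote transposition in slot 3, and let $\Lambda=\mathrm{diag}(\mu_a^{-1})$. Proposition 1 says that
$$A_2Y=\Lambda_2\,\phi\,R_{23}^tR_{12}\,Y.$$
Here $R_{23}$ is expanded in $z_3/z_2$, and $\phi=f^+(z_3/z_2)^t\,h_0(z_1/z_2)$ commutes with all the $R$-matrices. Expand the Yang–Baxter equation for $|z_1|\ll|z_3|\ll|z_2|$ and transpose it. This gives
$$R_{13}^tR_{23}^tR_{12}=R_{12}R_{23}^tR_{13}^t.$$
So $\Xi=R_{13}^tY$ satisfies $A_2\Xi=\Lambda_2\,\phi\,R_{12}R_{23}^t\,\Xi$, which means that $1\otimes\xi_i\otimes v_m\mapsto\Xi_{im}$ is $\mathcal A$-linear. Explicitly,
$$\Xi_{im}=q_i^{\bar\delta_{im}}Y_{im}+\theta\,\bar\delta_{im}\sum_{r>0}Y_{i+r,m+r}.$$
The sum is finite by (IV.2). For $i\equiv m$, (II.6) yields
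$$D_{i+1}(\Xi_{im}-\Xi_{i+1,m+1})=\Theta_{im}-\Theta_{i+1,m+1}. \tag{IV.5}$$

Consider the $\mathcal A$-map with entries
$$Z_{im}=\mu_i\sum_{l=i}^mB_{il}\Theta_{lm}-u\,\Xi_{im}.$$
By (IV.5),
$$D_{i+1}(Z_{ii}-Z_{i+1,i+1})=\big((y_i-u)g_i-(x_{i+1}-u)g_{i+1}\big)v_\mu.$$
Given $K$, take $g_a=G_a$ for $a\le K$ and $g_a=0$ for $a>K+1$. Choose $g_{K+1}$ so that $Z_{KK}=0$; this is possible because $u\theta\ne0$. Then (IV.4) gives $Z_{ii}=0$ for all $i\le K$.

Now apply (II.5) to the submodule spanned by the $1\otimes\xi_i\otimes v_m$ with $m\le K$. We obtain
$$Z_{im}=0\qquad(m\le K). \tag{IV.6}$$
In this range $\Theta_{im}=\Theta[G]_{im}$, and $K$ is arbitrary.

Let $\bar\Theta_{im}$ be the class of $\Theta[G]_{im}$ modulo $L(\mu)\otimes\mathbb C(u)$. We prove that it is zero by induction on $s=m-i$. This is clear for $s=0$. For $s>0$, the terms of $Z_{im}$ involving $B_{il}$ with $l>i$ lie in $L(\mu)\otimes\mathbb C(u)$ by induction.

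If $s\not\equiv0$, then (IV.6) gives $(y_i-u)\bar\Theta_{im}=0$, as required.

If $s\equiv0$, then (IV.5) and (IV.6) give
$$(u-x_{i+1})\,\bar\Theta_{i+1,i+1+s}=(u-y_i)\,\bar\Theta_{i,i+s}.$$
Comparison with (IV.4) shows that
$$C(u)=\frac{\bar\Theta_{i,i+s}}{G_i}=\sum_{a=i}^{i+s}\frac{G_a}{G_i}\,\Theta^a_{i,i+s}\pmod{L(\mu)}$$
does not depend on $i$. For every $i$, its poles lie among $x_{i+1},\dots,x_{i+s}$. Since $p$ is not a root of unity, each number occurs only finitely often among the $x_a$. Hence $C$ has no poles. As $u\to\infty$ we have $G_a/G_i\to1$, so $C(u)\to0$ by (IV.3). Thus $C=0$. $\Box$

For $c\in\mathbb C^\times$, the *signature* $\Sigma_c(\mu)$ is obtained by writing

- $+$ at each position $a$ with $x_a(\mu)=c$,
- $-$ at each position $a$ with $y_a(\mu)=c$.

There are finitely many signs, and at most one at each position. Reading from left to right, treat $-$ as an opening bracket and $+$ as a closing bracket. Signs left unpaired are called *free*. Thus a $+$ at $j$ is free exactly when every interval $[a,j)$ contains at least as many $+$ as $-$.

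**Proposition 4.** *Let $c=x_j(\mu)$ and $i\le j$. Suppose that for $i\le a<j$ the interval $[a,j)$ contains at least as many $+$ as $-$ of $\Sigma_c(\mu)$. Then $w_i\in L(\mu)$.*

*Proof.* For $i\le a<j$, the function
$$\frac{G_a}{G_j}=\prod_{b=a}^{j-1}\frac{u-x_{b+1}}{u-y_b}$$
has order $1+\#\{+\text{ in }(a,j)\}-\#\{-\text{ in }[a,j)\}$ at $u=c$. This order is positive: apply the hypothesis to $[a+1,j)$ if $a$ carries a $+$, and to $[a,j)$ otherwise.

By (IV.2) and (IV.3), $\Theta[G]_{ij}/G_j$ is therefore regular at $u=c$, with value $w_i$. Theorem 1 shows that this value lies in $L(\mu)$. $\Box$

## V. Classification of the Vertex Operators

Let $f^\pm$ be arbitrary again. Put $\lambda=\mu+\varepsilon_j$ and $c=x_j(\mu)=y_j(\lambda)$. Position $j$ carries a $+$ in $\Sigma_c(\mu)$ and a $-$ in $\Sigma_c(\lambda)$.

The vector $w(\mu,j)$ defines a $U$-map $\Phi:M(\lambda)\to\nabla(\mu)\hat\otimes\mathbb V$. Put $\omega_i=v_\mu^*\Phi_i$. Then $\omega_j(v_\lambda)=1$, and (III.2) gives
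$$\omega_iB_{ab}=\mu_a\sum_{i'}\pi(B_{ab})_{ii'}\,\omega_{i'}. \tag{V.1}$$
Apply Proposition 1 to the maximal submodule of $M(\lambda)$. It shows that $\Phi$ induces a vertex operator if and only if both of the following hold:

**(a)** all the $w_i$ lie in $L(\mu)$;

**(b)** all the $\omega_i$ vanish on the maximal submodule of $M(\lambda)$.

Condition (a) involves only $f^+$, and condition (b) only $f^-$.

**Proposition 5.** *Suppose that the level is not resonant. If (b) holds for some $f^-$, then the $-$ at $j$ is free in $\Sigma_c(\lambda)$.*

*Proof.* Suppose that it is paired with a $+$ at $m>j$. Then $x_m(\lambda)=y_j(\lambda)$, and non-resonance forces $m\not\equiv j$.

Let $\hat w_i$ be the components of $w(\lambda,m)$ in the standard normalization, and put $\nu=\lambda+\varepsilon_m$. The signs strictly between $j$ and $m$ are paired among themselves. So Proposition 4 gives $\hat w_i\in L(\lambda)$ for $j<i\le m$.

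Since $y_j(\nu)=c$, the vector $\hat w_j$ cancels from (IV.1) at $i=j$, and we may replace it by $0$. We then have the following identities in $L(\lambda)$:
$$c\,\hat w_i=\nu_i\rho_i\sum_{l=i}^mB_{il}\hat w_l\qquad(j\le i\le m).$$

By (b), the $\omega$'s are functionals on $L(\lambda)$. Put $F_i=\omega_{j+m-i}(\hat w_i)$, so that $F_m=1$, and put $F_i=0$ for $i>m$. Write $f^-(t)=\sum_r f_rt^r$. For $i\equiv j$ or $i\equiv m$, (V.1) gives
$$c\,F_i=\nu_i\rho_i\mu_i\sum_{r\ge0}f_r\Big(F_{i+rn}+\theta\sum_{\substack{l>i+rn\\ l\equiv j+m-i}}F_l\Big). \tag{V.2}$$
The factor $\nu_i\rho_i\mu_i$ equals $x_i(\lambda)$ if $i\equiv m$, and $y_i(\lambda)$ if $i\equiv j$.

Let $e=\lfloor(m-j)/n\rfloor$. For $0\le r\le e$ put $Q_r=F_{m-rn}$ and $S_r=F_{j+(e-r)n}$. Form the polynomials $Q=\sum Q_rt^r$ and $S=\sum S_rt^r$, and set $\tilde Q(t)=Q(t/p)$ and $\tilde S(t)=p^eS(t/p)$. Modulo $t^{e+1}$, equation (V.2) reads
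$$\tilde Q=\frac{f^-(t)}{1-t}\big((1-t)Q+\theta tS\big),\qquad \tilde S=\frac{f^-(t)}{1-t}\big(\theta Q+(1-t)S\big).$$

Multiplying $Q$ and $S$ by a scalar series $\psi$ preserves $Q_0=1$ and multiplies the prefactor by $\psi(t/p)/\psi(t)$. Since $p$ is not a root of unity, we may assume that the prefactor is $1/(1-q^2t)$.

Subtracting the second equation from $q$ times the first gives the first relation below. Substituting it into the first equation gives the second:
$$\tilde S-S=q\tilde Q-q^{-1}Q,\qquad \tilde Q-Q=t\,(q\tilde S-q^{-1}S).$$
In terms of coefficients,
$$(p^{e-r}-1)S_r=(qp^{-r}-q^{-1})\,Q_r\qquad(0\le r\le e),$$
$$(p^{-r}-1)Q_r=(qp^{e-r+1}-q^{-1})\,S_{r-1}\qquad(1\le r\le e).$$
The coefficients on the right are nonzero by non-resonance. The first relation at $r=e$ gives $Q_e=0$. We then obtain $S_{e-1}=0$, $Q_{e-1}=0$, and so on down to $Q_0=0$. This contradicts $Q_0=1$. $\Box$

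Conditions (a) and (b) are exchanged by a reflection. Let $U'$ be the algebra with parities $[a]'=[-a]$ and the same $q$ and $\varrho$. Reversing all indices takes $R_{12}$ to $R'_{21}$. Hence
$$A'_{ab}\mapsto B_{-a,-b},\qquad B'_{ab}\mapsto A_{-a,-b},\qquad \gamma\mapsto\gamma,\qquad d\mapsto d$$
is an anti-isomorphism $U'\to U$.

A weight $\nu$ of $U$ corresponds to the weight $\nu'$ with $\nu'_a=\nu_{-a}^{-1}$ and $\nu'(d)=\nu(d)$. In particular $\mu'=\lambda'+\varepsilon'_{-j}$. Taking $D'_a=D_{1-a}^{-1}$, we find $x'_a=y_{-a}^{-1}$ and $y'_a=x_{-a}^{-1}$. So signatures are reversed and their signs are interchanged, and free signs remain free. The number $p$ and the series $h_0$ do not change.

**Proposition 6.** *Condition (b) for $(U,\mu,j,f^-)$ is equivalent to condition (a) for $(U',\lambda',-j)$ with $f'^+(\zeta)=1/f^-(\eta\zeta)$.*

*Proof.* Through the anti-isomorphism, the graded dual of $M(\lambda)$ is $\nabla'(\lambda')$. The annihilator of the maximal submodule is $L'(\lambda')$.

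Equation (V.1) says that $1\otimes\xi_i\mapsto\omega_{-i}$ is a nonzero $\mathcal A'$-map $\mathbb C_{\mu'}\otimes\mathbb W'_{f^-}\to\nabla'(\lambda')$. By Proposition 1, the $\omega_{-i}$ are nonzero multiples of the components of $w'(\lambda',-j)$. $\Box$

We come to the main result.

**Theorem 2.** *Let $\lambda$ and $\mu$ be weights of non-critical level. Consider vertex operators of either type from $L(\lambda)$ to $L(\mu)$.*

*(i) For any $f^\pm$, they form a space of dimension at most one. It is zero unless $\lambda=\mu+\varepsilon_j$ for some $j\in\mathbb Z$.*

*(ii) Let $\lambda=\mu+\varepsilon_j$ and $c=x_j(\mu)$. If the sign at $j$ is free in both $\Sigma_c(\mu)$ and $\Sigma_c(\lambda)$, then nonzero vertex operators of both types exist in the standard normalizations (III.5).*

*(iii) Suppose that the level is not resonant. Then the condition in (ii) is also necessary, for either type and any $f^\pm$. It holds if and only if $j$ is the position of the last free $+$ of $\Sigma_c(\mu)$.*

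*Proof.* By Proposition 2 it is enough to treat type I. A vertex operator is determined by the singular vector $\Phi v_\lambda$, which gives (i).

For (ii), Proposition 4 gives (a). Applied to $U'$ and combined with Proposition 6, it also gives (b).

For (iii), Proposition 5 shows that (b) forces the sign at $j$ to be free in $\Sigma_c(\lambda)$. Applying Propositions 5 and 6 to $U'$, we obtain for any $f^+$
$$\text{(a)}\ \Longrightarrow\ \text{the $+$ at $j$ is free in }\Sigma_c(\mu). \tag{V.3}$$
This proves necessity.

At a non-resonant level, no position $a\equiv j$ other than $j$ carries a sign in either signature. So $\Sigma_c(\lambda)$ arises from $\Sigma_c(\mu)$ by changing the $+$ at $j$ into $-$. If that $+$ is free, the new $-$ is free exactly when no free $+$ lies to its right. $\Box$

*Remark.* (i) Let $N=0$, $M\ge2$, let $q$ not be a root of unity, and let $\mu$ be dominant integral. Then each signature has at most two signs. The $+$ at $j$ is paired exactly when $\mu+\varepsilon_j$ is not dominant. This recovers the rule of [4].

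(ii) Take the purely odd system of [8], with $q>0$ and $k$ real. Write $\mu_a^2=q^{2m_a}$ with $m_a$ real, so that $m_{a+2N}=m_a-k$, and take $D_1=1$. The signature for $c=q^{2s}$ is read from the following table.

| | $m_a=s$ | $m_a=s+1$ |
|---|---|---|
| $a$ odd | $+$ | $-$ |
| $a$ even | $-$ | $+$ |

For the vacuum weight $\mu=k\Lambda_0$ we have $m_1=\dots=m_{2N}=0$. At a non-resonant level the nonempty signatures are $(+-)^N$ and $(-+)^N$. Hence exactly the $j\equiv1$ are allowed.

At $k=1$ and $s=0$, the signature of $\Lambda_0$ is $(-+)^N(+-)^N$. In the signature of $\Lambda_0+\varepsilon_1$, the $-$ at position $1$ is followed by $(-+)^N$. So Theorem 2(ii) gives the vertex operator at level one as well.

(iii) Theorem 2(iii) can fail at resonant levels. If $p=q_j^2$ and $\mu$ is otherwise generic, the $+$ at $j$ is paired with a $-$ at $j-n$. Nevertheless Propositions 3 and 6 give (a) and (b) in the standard normalization. We leave the exact rule at these levels open.

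## VI. Dual Vertex Operators and Two-Point Functions

Let $U''$ be the algebra with parameter $q^{-1}$, parities $[-a]$ and normalization $\varrho''=1/(\varrho\sigma)$. Transposing (II.4) and reversing the indices shows that
$$X''_{ab}\mapsto X_{-b,-a},\qquad \gamma''\mapsto\gamma^{-1},\qquad d\mapsto d$$
is an isomorphism $U''\to U$ which reverses the coproduct. With $D''_a=D_{1-a}$ we have
$$\varepsilon''_a=-\varepsilon_{-a},\qquad \rho''_a=\rho_{-a},\qquad x''_a=y_{-a},\qquad y''_a=x_{-a},\qquad p''=p^{-1}.$$
The evaluation modules of $U''$ become the dual evaluation modules $\mathbb V^*$ of $U$, and types I and II are interchanged. Signatures are again reversed, with their signs interchanged. Theorem 2 for $U''$ therefore gives the following.

**Corollary.** *Theorem 2 holds, with the same conditions on $\lambda$ and $\mu$, for the dual vertex operators*
$$\Phi^*:L(\mu)\to L(\lambda)\hat\otimes\mathbb V^*,\qquad \Psi^*:L(\mu)\to\mathbb V^*\hat\otimes L(\lambda).$$
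*Their standard normalizations are those of $U''$.*

Assume now that the level is not resonant and that $j$ is the last free $+$ of $\Sigma_c(\mu)$. Put $\lambda=\mu+\varepsilon_j$. Take the standard type I operators $\Phi$ and $\Phi^*$, and let $\Phi^*_m$ be the component of weight $\varepsilon_m$. Scale them so that $\Phi_jv_\lambda=v_\mu$ and $\Phi^*_jv_\mu=v_\lambda$.

The two-point function is described by the numbers
$$g_m=v_\mu^*(\Phi_m\Phi^*_mv_\mu).$$
Its $q$-KZ equation leaves $g_m$ undetermined at every $+$ to the right of $j$. The resolvent fixes these values.

**Theorem 3.** *Let $\chi(t)=\sum_r\chi_rt^r$ be the scalar series with $\chi(t)=h_0(t)\chi(t/p)$. Then*
$$g_m=\sum_{r\ge0}\chi_r\,g^0_{m-rn},$$
*where $g^0_m=0$ for $m<j$, and*
$$g^0_m=\lim_{u\to c}\ \prod_{a=j}^{m-1}\frac{u-y_a(\mu)}{u-x_{a+1}(\mu)}\qquad(m\ge j).$$

*Proof.* Every $+$ to the right of $j$ is paired with a $-$ to the right of $j$, so the limits exist. Together with the proof of Proposition 4, this shows that $g^0_m=\lim_{u\to c}G_m/G_j$ for all $m$. By Theorem 1, the entries of $\Theta[g^0]$ lie in $L(\mu)$.

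Let $(\mathsf Sg)_a=g_{a-n}$. Since $z$ commutes with $\pi(A)$, we have $\Theta[\mathsf Sg^0]_{im}=\Theta[g^0]_{i-n,m-n}$. So the entries of $\Theta[\chi(\mathsf S)g^0]$ also lie in $L(\mu)$.

Substitution in (III.4) shows that $h''_0(\zeta)=1/h_0(\eta\zeta)$. Consequently $\xi_{-m}\mapsto v_m$ identifies $\mathbb W''$ with the $\mathcal A$-module $\mathbb V$. Put $w^*_m=\Phi^*_mv_\mu$. By Proposition 2 for $U''$, the map $1\otimes v_m\mapsto w^*_m$ from $\mathbb C_\mu\otimes\mathbb V$ to $L(\lambda)$ is $\mathcal A$-linear. Its composite with $\Phi$ is $\Theta[g]$. Hence the entries of $\Theta[g]$ lie in $L(\mu)$ too.

The column $(w^*_{-i})$ is proportional to $B''w''$, where $w''$ is the singular vector for $U''$. Proposition 3 for $U''$ therefore reads
$$c\,w^*_m=\sum_{l=j}^m\mu_l\rho_l\,B_{lm}w^*_l.$$
Apply $\omega_m$ and use (V.1). In the notation (III.3), this gives
$$c\,g=\mathsf K\,h_0(p\mathsf S)\,g, \tag{VI.1}$$
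where
$$(\mathsf Kg)_m=\sum_{a\le m}\mathsf U_{am}\,\mu_a^2\rho_a\,g_a=x_mg_m+\sum_{a<m}(x_a-y_a)g_a.$$

By (IV.4), $c\,g^0=\mathsf Kg^0$. Since $\mathsf S\mathsf K=p\,\mathsf K\mathsf S$, the sequence $\chi(\mathsf S)g^0$ also solves (VI.1). It agrees with $g$ at all positions $m\le j$.

Suppose that the difference $g-\chi(\mathsf S)g^0$ is nonzero, and let $m>j$ be its first nonzero position. Equation (VI.1) gives $x_m=c$. By (IV.2) and (IV.3), column $m$ of $\Theta[g-\chi(\mathsf S)g^0]$ is a nonzero multiple of $w(\mu,m)$. All its entries lie in $L(\mu)$, so by (V.3) the $+$ at $m$ is free. This contradicts the choice of $j$. $\Box$
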